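# Minimal μ-bases of rational surfaces have quadratic degree in the worst case

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over an infinite field, every rational surface parametrization of degree $d$ has a μ-basis of degree less than $6d^2$. Earlier bounds were $O(d^{33})$ in general and $O(d^8)$ for radical base ideals. The exponent 2 is optimal: for some parametrizations with only simple base points, every μ-basis has an element of degree at least $d(d-5)/18$. We also prove the bound $3d-2$ when there are no base points, and the bound $5d+2\delta$ when the base scheme is curvilinear of length $\delta$.

## 1. Introduction

Let $k$ be an infinite field of any characteristic, and let $R=k[s,t]$. A *parametrization of degree $d$* is a vector $a=(a_1,\dots,a_4)\in R^4$ with $\gcd(a_i)=1$ and $\max\deg a_i=d$. We assume $d\ge2$ throughout. The degree of a vector is the largest total degree of its entries. Put
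$$M=\{m\in R^4: a\cdot m=0\}.$$

For $m_1,m_2,m_3\in M$, the vector $[m_1,m_2,m_3]$ of signed $3\times3$ minors is proportional to $a$. Since $\gcd(a_i)=1$, we can write
$$[m_1,m_2,m_3]=\langle m_1,m_2,m_3\rangle\,a,\qquad \langle m_1,m_2,m_3\rangle\in R.$$
This bracket is $R$-trilinear and alternating, and
$$\deg\langle m_1,m_2,m_3\rangle\le \deg m_1+\deg m_2+\deg m_3-d. \tag{1}$$

A *μ-basis* is a triple whose bracket is a nonzero constant. Chen, Cox and Liu [CCL] proved that μ-bases exist and are exactly the bases of $M$. They asked what can be said about the degrees in a *minimal* μ-basis, that is, one with the smallest sum of degrees. We denote this smallest sum by $\mu(a)$. By (1), $\mu(a)\ge d$.

Let $b_i=u^da_i(s/u,t/u)$. The *base scheme* $B=V(b_1,\dots,b_4)\subset\mathbb P^2$ is finite. We write $\delta=\dim_kH^0(\mathcal O_B)$ for its length.

### Previous results

- Cid-Ruiz [CR] proved that there is always a μ-basis of degree $O(d^{33})$. He obtained $O(d^{22})$ when $B=\emptyset$, and $O(d^{12})$ for general $a$. When the ideal $(b_1,\dots,b_4)$ has projective dimension one, the bound is $d$, by work of Cox (see [CR]).
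- Cortadellas, D'Andrea and Montoro [CDM1] proved the bound $5\max(1,N-1)^4(2d+1)^4$ when $(a_1,\dots,a_4)$ is the radical ideal of $N$ points.
- In [CDM2] the same authors treated ideals that can be generated by two polynomials. For radical ideals they lowered the worst case from $O(d^{12})$ to $O(d^8)$. They also gave an explicit effective Quillen–Suslin theorem. Inserting it into the argument of [CR] lowers the general bound to $O(d^{14})$.

I know of no earlier superlinear lower bound.

### New results

**Main Theorem.** *As $a$ ranges over the parametrizations of degree $d$ over $k$,*
$$\frac{d(d-5)}6\ \le\ \max_a\mu(a)\ \le\ 12d^2-15 .$$

This follows from the next two theorems.

**Theorem 1.** *Every parametrization of degree $d$ has a μ-basis with one element of degree at most $2d-1$ and two elements of degree at most $6d^2-d-7-\delta$.*

**Theorem 2.** *For every $N\ge1$ and every $d$, there is a dense open set $U\subset(\mathbb A^2_k)^N$ with the following property. Suppose that $a$ has degree $d$ and that its common zeros in $\mathbb A^2(\bar k)$ are exactly $P_1,\dots,P_N$, where $(P_1,\dots,P_N)\in U(\bar k)$. Then*
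$$\mu(a)\ge N/3-d .$$

The module $M$ is always generated in degree at most $2d-2$, by Lazard [La]. So bases can require degrees of a larger order of magnitude than generating sets.

The third theorem does better when there are few base points. A finite scheme is *curvilinear* if its tangent spaces over $\bar k$ have dimension at most one. Simple base points are an example.

**Theorem 3.**

1. *If $B=\emptyset$, there is a μ-basis of degree at most $3d-2$.*
2. *If $B$ is curvilinear, there is a μ-basis of degree at most $5d+2\delta$.*
3. *These orders of growth are optimal. For each $0\le\delta\le d(d+1)/2$, some parametrization of degree $d$ whose base scheme consists of $\delta$ simple points has $\mu(a)\ge(d+\delta)/7$.*

Thus the exponents $33,22,12$ of [CR] become $2,1,1$, and none can be lowered further. I do not determine the best constant in the Main Theorem.

### Methods

For Theorem 1 we divide $M$ by two general elements to obtain the ideal of a finite scheme, as in the classical constructions of Bourbaki and Serre. We do this on a ruled surface, where the problem reduces to a Bézout identity in one variable. No effective Quillen–Suslin theorem is used.

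Theorem 2 rests on Suslin's reciprocity law. It is a multiplicative analogue of Mumford's argument with 2-forms on zero-cycles [Mu].

The proof of Theorem 3(2) follows [CDM1, CDM2] in passing to two generators $f(s)$ and $t-g(s)$. The new point is a conversion matrix that can be completed by inspection.

## 2. Preliminaries

"General" means lying in a suitable nonempty Zariski open subset of an affine space over $\bar k$. Such a subset has $k$-points because $k$ is infinite.

We use the Hilbert–Burch theorem [Ei, Theorem 20.15] in the following form. Let $\mathcal O$ be a two-dimensional regular local ring. Let $A$ be an $(n+1)\times n$ matrix whose ideal $I_n(A)$ of maximal minors has finite colength, possibly zero. Then
$$0\to\mathcal O^n\xrightarrow{A}\mathcal O^{n+1}\to I_n(A)\to0$$
is exact, where the map onto $I_n(A)$ is given by the signed maximal minors.

The degrees of bases of $M$ are unaffected by a constant invertible linear change of the $a_i$, or by a linear change of $s,t$. The $b_i$ have no common factor. After a general change of the $a_i$, we may therefore assume that $b_1,b_2$ are coprime. Put $Y=V(b_1,b_2)$. This scheme has length $d^2$ and contains $B$, so $\delta\le d^2$.

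The Koszul resolution $0\to\mathcal O(-2d)\to\mathcal O(-d)^2\to\mathcal I_Y\to0$ gives two standard facts.

- **(Y1)** A form vanishing on the scheme $Y$ lies in $(b_1,b_2)$.
- **(Y2)** For $j\ge2d-2$, every section of $\mathcal O_Y(j)$ is the restriction of a form of degree $j$.

**Lemma 4.** *Let $G$ be a form of degree $e$. Every form $F$ of degree $j\ge e+2d-2$ that vanishes on the scheme $V(b_1,b_2,G)$ lies in $(b_1,b_2,G)$.*

*Proof.* Since $Y$ is finite, $F|_Y=c\,G|_Y$ for some section $c$ of $\mathcal O_Y(j-e)$. Lift $c$ to a form by (Y2), and apply (Y1) to $F-cG$. ∎

## 3. The upper bound: proof of Theorem 1

### 3.1. The syzygy bundle on a ruled surface

Let
$$\mathcal E=\ker\big(\mathcal O_{\mathbb P^2}^4\xrightarrow{(b_i)}\mathcal I_B(d)\big).$$
This is a second syzygy on a smooth surface, so it is locally free of rank 3. Its module of sections over $\mathbb A^2$ is $M$. If $H$ is the class of a line, the defining sequence gives
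$$c_1(\mathcal E)=-dH,\qquad c_2(\mathcal E)=d^2-\delta .$$

Away from $B$, the bracket defines an isomorphism $\bigwedge^3\mathcal E\cong\mathcal O(-d)$. Both sides are line bundles and $B$ is finite, so this isomorphism extends over $B$. In particular, the bracket identifies $\bigwedge^3M$ with $R$.

After general linear changes we may assume that $t^d$ occurs in $a_1$. Then $b_1$ does not vanish at the point $o$ with coordinates $(s:t:u)=(0:1:0)$. Let $X$ be the blow-up of $\mathbb P^2$ at $o$, with exceptional curve $C$. We keep the names $\mathcal E$ and $H$ for the pullbacks to $X$.

The map $\pi=(s:u):X\to\mathbb P^1$ is a $\mathbb P^1$-bundle with fibre class $H-C$. The surface $X$ contains $\mathbb A^2$ as the complement of a curve. Put
$$\mathcal O(i,j)=\mathcal O_X\big(jH-(j-i)C\big).$$
Its global sections are the polynomials $h\in R$ with $\deg_th\le i$ and $\deg h\le j$. Since $\mathcal E=\ker(\mathcal O_X^4\to\mathcal O(d,d))$, we have
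$$H^0(X,\mathcal E(i,j))=\{m\in M:\deg_tm\le i,\ \deg m\le j\}.$$
The bundle $\mathcal O(-1,j)$ has degree $-1$ on every fibre of $\pi$. Hence
$$H^0(\mathcal O(-1,j))=H^1(\mathcal O(-1,j))=0\quad\text{for all }j\in\mathbb Z. \tag{2}$$

**Lemma 5.** *The bundle $\mathcal E(d,2d-2)$ is globally generated on $X$.*

*Proof.* We may assume $k=\bar k$. The Koszul syzygies $b_le_i-b_ie_l$ are sections of $\mathcal E(d,d)$, and they generate it away from $B$. The bundle $\mathcal O(0,d-2)=\pi^*\mathcal O(d-2)$ is globally generated. It therefore suffices to prove generation at each point $P\in B$, modulo Koszul syzygies. Note that $P\ne o$.

Let $(c_1,\dots,c_4)$ be a local section at $P$. By (Y2), there are forms $G_3,G_4$ of degree $2d-2$ that agree with $c_3,c_4$ on the component of $Y$ at $P$ and vanish on the other components of $Y$. Then $G_3b_3+G_4b_4$ vanishes on $Y$. By (Y1), we obtain a syzygy $G=(G_1,\dots,G_4)$ of degree $2d-2$.

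Since $t^d$ occurs in $b_1$, we can subtract multiples of Koszul syzygies to replace $G_2,G_3,G_4$ by their remainders modulo $b_1$. These remainders have $t$-degree less than $d$. The identity $\sum G_ib_i=0$ then forces $\deg_tG_1<d$. So $G$ is a global section of $\mathcal E(d,2d-2)$.

The last two entries of the local syzygy $c-G$ lie in $(b_1,b_2)$. Modulo Koszul syzygies we may make them zero. What remains is a syzygy of the regular sequence $b_1,b_2$, hence a multiple of its Koszul syzygy. ∎

### 3.2. Two general sections

Put $\mathcal V=\mathcal E(d+1,2d-1)$. The class $L=(2d-1)H-(d-2)C$ satisfies $L\cdot H=2d-1$ and $L^2=3d^2-3$. Therefore $\det\mathcal V=\mathcal O(2d+3,5d-3)$, and
$$n:=c_2(\mathcal V)=c_2(\mathcal E)+2c_1(\mathcal E)\cdot L+3L^2=6d^2+2d-9-\delta>0 .$$

**Lemma 6.** *For general $p,q\in H^0(\mathcal V)$, the zero scheme $Z$ of $p\wedge q$ is finite and lies in $\mathbb A^2$. Its ideal has the form*
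$$I_Z=(f,\,t-g),\qquad f,g\in k[s],\quad \deg g<\deg f=n .$$
*There is an exact sequence*
$$0\to\mathcal O_X^2\xrightarrow{(p,q)}\mathcal V\xrightarrow{\langle p,q,\cdot\rangle}\mathcal I_Z(2d+3,5d-3)\to0. \tag{3}$$

*Proof.* We count dimensions over $\bar k$. The bundle $\mathcal V$ is globally generated, and the $3\times2$ matrices of rank at most one form an irreducible variety of codimension 2. So vanishing of $p\wedge q$ at a given point is a condition of codimension 2 on $(p,q)$. For a general pair, $Z$ therefore misses the curve $X\setminus\mathbb A^2$. Being both projective and affine, $Z$ is finite.

Let $\xi$ be a subscheme of length two of a fibre of $\pi$. By Lemma 5, $\mathcal V(-H)$ is globally generated, and $H$ embeds each fibre as a line. Hence $H^0(\mathcal V)\to H^0(\mathcal V|_\xi)$ is surjective. There are two cases.

- The reduced $\xi$ form a family of dimension 3. For each of them, the condition $\xi\subset Z$ has codimension 4.
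- The nonreduced $\xi$ form a family of dimension 2. Over $\bar k[\epsilon]/(\epsilon^2)$, the pairs with $p\wedge q\equiv0\pmod\epsilon$ form an irreducible variety of codimension 2. It contains $(e_1,\epsilon e_2)$, whose wedge is nonzero. So the condition $\xi\subset Z$ has codimension at least 3.

Thus a general $Z$ contains no such $\xi$. All geometric fibres of $s:Z\to\mathbb A^1$ then have length at most one, so $k[s]\to R/I_Z$ is surjective by Nakayama's lemma. This gives $I_Z=(f,t-g)$, where $\deg g<\deg f$ and $\deg f$ is the length of $Z$.

The sequence (3) is locally the Hilbert–Burch complex, so it is exact. It shows that $Z$ has length $c_2(\mathcal V)=n$. ∎

Put
$$D=n-3d+2=6d^2-d-7-\delta .$$
Taking global sections of twists of (3) gives three statements.

- **(a)** Every $h\in I_Z$ with $\deg_th\le 2d+2$ and $\deg h\le n$ equals $\langle p,q,m\rangle$ for some $m\in M$ with $\deg_tm\le d$ and $\deg m\le D$.
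- **(b)** If $m\in M$ satisfies $\langle p,q,m\rangle=0$ and $\deg_tm\le d$, then $m=0$.
- **(c)** If $m\in M$ satisfies $\langle p,q,m\rangle=0$ and $\deg_tm\le d+1$, then $m\in k[s]p+k[s]q$.

For (a), twist by $\mathcal O(-1,n-5d+3)$ and use (2). For (b), twist by $\mathcal O(-1,j)$ with $j$ large and use (2). For (c), twist by $\mathcal O(0,j)$ with $j$ large.

### 3.3. Construction of the basis

By (a), there are $x,y\in M$ of $t$-degree at most $d$ and total degree at most $D$ such that
$$\langle p,q,x\rangle=f,\qquad\langle p,q,y\rangle=t-g .$$
By (c),
$$(t-g)x-fy=\lambda p+\nu q\qquad\text{with }\lambda,\nu\in k[s].$$
Apply $\langle p,x,\cdot\rangle$ and $\langle q,x,\cdot\rangle$ to this identity and cancel $f$. This gives
$$\langle p,x,y\rangle=\nu,\qquad\langle q,x,y\rangle=-\lambda .$$

Restricting (3) to $\mathbb A^2$ shows that $p,q,x,y$ generate $M$. Their four brackets therefore generate the unit ideal: $(f,t-g,\lambda,\nu)=R$. Substituting $t=g$ gives $\gcd(f,\lambda,\nu)=1$ in $k[s]$.

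Since $k$ is infinite, there is $c\in k$ such that $\nu'=\nu+c\lambda$ is coprime to $f$. Put $p'=p-cq$. Then
$$\deg p'\le2d-1,\qquad\langle p',x,y\rangle=\nu',\qquad\langle p',x,q\rangle=-f .$$

Choose $\alpha,\beta,\kappa,\rho\in k[s]$ with
$$\alpha\nu'=1+\beta f,\qquad \alpha g=\kappa f+\rho,\qquad\deg\alpha<n,\quad\deg\rho<n .$$
Put $z=\alpha y+\kappa x$. Then $\deg_tz\le d$, and $\langle p,q,z\rangle=\alpha t-\rho$ has total degree at most $n$. By (a), this polynomial has a lift of $t$-degree at most $d$ and total degree at most $D$. By (b), that lift equals $z$. Hence $\deg z\le D$.

Next, $\langle p',x,z\rangle=\alpha\nu'=1+\beta f$. By (1),
$$\deg\beta\le(2d-1)+2D-d-n=D-(2d-1).$$
So $r=z+\beta q$ has degree at most $D$. Finally,
$$\langle p',x,r\rangle=(1+\beta f)-\beta f=1 .$$
Thus $p',x,r$ is a μ-basis with degrees at most $2d-1$, $D$, $D$. This proves Theorem 1. ∎

## 4. Few base points: proof of Theorem 3(1) and 3(2)

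Assume that $B$ is curvilinear, possibly empty. Its ideal is then locally generated by two elements. Away from $B$, the linear system spanned by the $b_i$ has no base points. After a general linear change of the $a_i$, we therefore have:

- $b_1,b_2$ generate $\mathcal I_B$ at every point of $B$;
- $Y=B\sqcup Y'$, with $Y'\subset\mathbb A^2$;
- $b_3$ has no zero on $Y'$.

In particular, $V(b_1,b_2,b_3)=B$ as schemes.

Choose the coordinate $s$ generally. Then it separates the geometric points of $Y\cap\mathbb A^2$ and embeds $B\cap\mathbb A^2$ in $\mathbb A^1$. Let $\delta_0$ be the length of $B\cap\mathbb A^2$. We obtain
$$(a_1,\dots,a_4)=(f,t-g),\qquad f,g\in k[s],\quad\deg g<\deg f=\delta_0,$$
where $f$ has no zero on $Y'$. If $\delta_0=0$, we take $f=1$ and $g=0$.

The form $u^{\delta-\delta_0}$ vanishes on the part of $B$ supported at infinity, because that part has length $\delta-\delta_0$. Hence the form $\Phi=u^\delta f(s/u)$, of degree $\delta$, vanishes on $B$. It has no zero on $Y'$, so $V(b_1,b_2,\Phi)=B$ as well.

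Put $j=\max(3d-2,\delta)$. By Lemma 4,
$$u^{j-\delta}\Phi-u^{j-d}b_4\in(b_1,b_2,b_3).$$
Setting $u=1$ gives a vector
$$v=(v_1,v_2,v_3,1)\in R^4,\qquad a\cdot v=f,\qquad\deg v\le j-d .$$

**Part 1.** If $B=\emptyset$, then $a\cdot v=1$ and $\deg v\le2d-2$. Since $e_1,e_2,e_3,v$ is a basis of $R^4$, the vectors $e_i-a_iv$ for $i=1,2,3$ form a basis of $M$. Their degrees are at most $3d-2$.

**Part 2.** Homogenize $t-g$ to degree $\delta+2d-2$. Since $\deg(t-g)\le\delta_0+1$, the resulting form is divisible by $u^{\delta-\delta_0}$, so it vanishes on $B$. The same holds for $u^{\delta+d-2}b_3$. Apply Lemma 4 to their difference, with $G=\Phi$. This gives
$$t-g=a_3+c_1a_1+c_2a_2+cf,$$
with $\deg c_1,\deg c_2\le\delta+d-2$ and $\deg c\le2d-2$.

Put $w=(c_1,c_2,1,0)+cv$. Then $a\cdot w=t-g$ and $\deg w\le j+d-2$. Moreover, $e_1,e_2,v,w$ is a basis of $R^4$.

For $i=1,2$ we can write
$$a_i=\xi_if+\eta_i(t-g),\qquad\deg\xi_i,\ \deg\eta_i\le\delta+d .$$
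If $\delta_0=0$, take $\xi_i=a_i$ and $\eta_i=0$. Otherwise, divide $a_i$ by $t-g$ in $(k[s]/(f))[t]$. The remainder is zero, and the quotient has a representative $\eta_i$ with $\deg_s\eta_i<\delta_0$ and $\deg_t\eta_i<d$. The bound on $\xi_i$ then follows from $\deg(t-g)\le\deg f$.

Put $e_i'=e_i-\xi_iv-\eta_iw$. On the basis $e_1',e_2',v,w$ of $R^4$, the functional $a$ takes the values $0,0,f,t-g$. Since $f$ and $t-g$ are coprime,
$$e_1',\qquad e_2',\qquad(t-g)v-fw$$
is a basis of $M$. Its degree is at most $(\delta+d)+(j+d-2)\le5d+2\delta$. ∎

## 5. The lower bound: proof of Theorem 2

We attach a bivector to each zero-cycle in the torus. For $N$ generic points, this bivector is not a sum of fewer than $N$ decomposable bivectors. A μ-basis of small degree would express it as a shorter sum.

### 5.1. An invariant of zero-cycles

Let $x_1,y_1,\dots,x_N,y_N$ be indeterminates, and let $K$ be an algebraic closure of $k(x_1,y_1,\dots,x_N,y_N)$. Extend the lexicographic monomial valuation to $K$. This gives a valuation
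$$\operatorname{val}:K^*\to\Gamma=\mathbb Q^{2N}$$
for which the elements $\operatorname{val}x_i$ and $\operatorname{val}y_i$ form a basis of $\Gamma$.

For $\theta\in\bigwedge^2_{\mathbb Q}\Gamma$, let $\operatorname{rk}\theta$ be the least number of bivectors $\gamma\wedge\gamma'$ whose sum is $\theta$. This function is subadditive, and multiplying $\theta$ by a nonzero scalar does not change it.

For a point $P=(x,y)$ of the torus $T=(K^*)^2$, put
$$\omega(P)=\operatorname{val}x\wedge\operatorname{val}y .$$
For an ideal $J\subset K[s,t]$ of finite colength, put
$$\omega(J)=\sum_{P\in T}\ell(\mathcal O_P/J\mathcal O_P)\,\omega(P),$$
where $\ell$ denotes length.

**Lemma 7.** *If the zero set of $J$ is $\{(x_i,y_i):1\le i\le N\}$, then $\operatorname{rk}\omega(J)=N$.*

*Proof.* We have $\omega(J)=\sum n_i\operatorname{val}x_i\wedge\operatorname{val}y_i$ with all $n_i>0$. Its $N$-th exterior power is therefore nonzero. The $N$-th exterior power of a sum of fewer than $N$ decomposable bivectors is zero. ∎

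### 5.2. Complete intersections

We recall some facts about Milnor K-theory [GS, §7.1]. For a field $F$, the group $K_n^M(F)$ is generated by multilinear symbols $\{f_1,\dots,f_n\}$ with $f_i\in F^*$. The defining relations say that a symbol vanishes when two of its entries sum to 1. Symbols are antisymmetric.

Let $\widetilde C$ be a smooth projective connected curve over $K$. Each closed point $Q$ has a residue homomorphism
$$\partial_Q:K_3^M(K(\widetilde C))\to K_2^M(K).$$
If $f_2,f_3$ are units at $Q$, then
$$\partial_Q\{f_1,f_2,f_3\}=\operatorname{ord}_Q(f_1)\,\{f_2(Q),f_3(Q)\}.$$

**Suslin's reciprocity law** ([Su]; [GS, Proposition 7.4.4]). *For every $\alpha\in K_3^M(K(\widetilde C))$, we have $\sum_Q\partial_Q\alpha=0$.*

No norm maps appear in this statement because $K$ is algebraically closed.

The rule $\{x,y\}\mapsto\operatorname{val}x\wedge\operatorname{val}y$ defines a homomorphism
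$$\varphi:K_2^M(K)\to\textstyle\bigwedge^2\Gamma .$$
Indeed, for $x\ne0,1$, either one of $\operatorname{val}x$ and $\operatorname{val}(1-x)$ is zero, or the two are equal.

**Lemma 8.** *If $G,G'\in K[s,t]$ are nonzero and coprime, then*
$$\operatorname{rk}\omega\big((G,G')\big)\le3\deg G .$$

*Proof.* Intersection multiplicities are additive in the factors of $G$, so we may assume that $G$ is irreducible. If its zero set is a coordinate axis, then $\omega((G,G'))=0$.

Otherwise, let $\widetilde C$ be the normalization of the projective closure of $\{G=0\}$. The functions $G',s,t$ are nonzero on $\widetilde C$. Put
$$\theta_Q=\varphi\big(\partial_Q\{G',s,t\}\big).$$
By reciprocity, $\sum_Q\theta_Q=0$.

If $Q$ lies over a point $P\in T$, then $\theta_Q=\operatorname{ord}_Q(G')\,\omega(P)$. The sum of $\operatorname{ord}_Q(G')$ over the points $Q$ above $P$ is $\ell(\mathcal O_P/(G,G'))$. So the points over $T$ contribute exactly $\omega((G,G'))$.

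The remaining points lie over the three lines $stu=0$. By Bézout's theorem there are at most $3\deg G$ of them. It suffices to show that $\operatorname{rk}\theta_Q\le1$ for each one.

Choose a uniformizer $\tau$ at $Q$. Write $G',s,t$ as $\tau^{n_1}h_1,\ \tau^{n_2}h_2,\ \tau^{n_3}h_3$, where the $h_i$ are units at $Q$. Put $\gamma_i=\operatorname{val}h_i(Q)$. The map $\varphi\circ\partial_Q$ takes values in a $\mathbb Q$-vector space, so by antisymmetry it kills symbols with a repeated entry. Expanding gives
$$\theta_Q=n_1\,\gamma_2\wedge\gamma_3-n_2\,\gamma_1\wedge\gamma_3+n_3\,\gamma_1\wedge\gamma_2 .$$
This lies in the second exterior power of a space of dimension at most 3. Every bivector in such a space is decomposable. ∎

### 5.3. Determinantal ideals

The next lemma is the numerical form of the classical linkage of determinantal ideals, due to Gaeta and to Peskine and Szpiro [PS].

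**Lemma 9.** *Let $\mathcal O$ be a two-dimensional regular local ring, and let $A$ be an $(n+1)\times n$ matrix over $\mathcal O$, with $n\ge2$. Let $A'$ consist of the first $n-1$ rows of $A$. Let $\Delta,\Delta'$ be the two maximal minors of $A$ that contain those rows. If $(\Delta,\Delta')$ has finite colength, then*
$$\ell\big(\mathcal O/(\Delta,\Delta')\big)=\ell\big(\mathcal O/I_n(A)\big)+\ell\big(\mathcal O/I_{n-1}(A')\big).$$

*Proof.* Both determinantal ideals contain $(\Delta,\Delta')$. So the Hilbert–Burch theorem applies to $A$ and to the transpose of $A'$.

For $A$, it gives $I_n(A)\cong\operatorname{coker}A$, with the last two basis vectors mapping to $\Delta'$ and $\Delta$ up to sign and order. Hence
$$I_n(A)/(\Delta,\Delta')\cong\operatorname{coker}A'.$$
Dualizing the resolution given by the transpose of $A'$ shows that
$$\operatorname{coker}A'\cong\operatorname{Ext}^2_{\mathcal O}\big(\mathcal O/I_{n-1}(A'),\mathcal O\big).$$
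On modules of finite length, $\operatorname{Ext}^2_{\mathcal O}(-,\mathcal O)$ is exact and preserves length. The formula follows. ∎

**Proposition 10.** *Let $A$ be a $4\times3$ matrix over $K[s,t]$ with column degrees $D_1\le D_2\le D_3$. Suppose that its maximal minors have degree at most $d$ and generate an ideal $J$ of finite colength. Then*
$$\operatorname{rk}\omega(J)\le3(d+2D_1+D_2).$$

*Proof.* Write $A_{I|I'}$ for the minor with rows $I$ and columns $I'$. Consider the ideals
$$J_1=(A_{1|1},A_{2|1}),\qquad J_2=(A_{12|12},A_{12|13}),\qquad J_3=(A_{123|123},A_{124|123}).$$

Replace $A$ by $SA$ for a general $S\in\mathrm{GL}_4(K)$. This preserves $J$ and all the degree hypotheses. We claim that each of the three pairs then consists of nonzero coprime polynomials.

At a point $P\notin V(J)$, the matrix $A(P)$ has rank 3. So $S\mapsto SA(P)$ is a linear surjection from the $4\times4$ matrices onto the $4\times3$ matrices. In the latter space, each of our pairs of minors defines a subvariety of codimension 2. As $P$ ranges over a surface, a dimension count shows that for general $S$ each pair has finitely many common zeros outside the finite set $V(J)$. Evaluation at one such $P$ also shows that the six minors are nonzero. This proves the claim.

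Let $J'$ be the ideal of $2\times2$ minors of the first two rows of $A$. At each point of $T$, apply Lemma 9 to $A$, and then to the transpose of its first two rows. We get
$$\omega(J_3)=\omega(J)+\omega(J'),\qquad\omega(J_2)=\omega(J')+\omega(J_1).$$
Therefore
$$\omega(J)=\omega(J_3)-\omega(J_2)+\omega(J_1).$$
The first generators of $J_3$, $J_2$ and $J_1$ have degrees at most $d$, $D_1+D_2$ and $D_1$ respectively. Now apply Lemma 8. ∎

### 5.4. Proof of Theorem 2

Consider the following property of an $N$-tuple $(P_1,\dots,P_N)$ of points of the affine plane over an algebraically closed extension of $k$:

> There is a $4\times3$ polynomial matrix with nonzero columns, whose column degrees sum to less than $N/3-d$, and whose maximal minors have degree at most $d$ and common zero set exactly $\{P_1,\dots,P_N\}$.

The degrees of the entries are bounded, so this is a first-order condition on the coordinates of the $P_i$. By quantifier elimination for algebraically closed fields (Chevalley's theorem), it defines a constructible set $W\subset(\mathbb A^2_k)^N$. The same $W$ works over every algebraically closed extension of $k$.

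Suppose that the $K$-point $((x_i,y_i))_{i\le N}$ had this property. Lemma 7 and Proposition 10 would give
$$N\le3(d+2D_1+D_2)\le3(d+D_1+D_2+D_3)<N,$$
which is impossible. So $W$ does not contain the generic point of $(\mathbb A^2_k)^N$. Being constructible, $W$ is not dense. Let $U$ be the complement of its closure.

The three elements of a μ-basis of $a$ are the columns of a matrix whose maximal minors are the $a_i$, up to nonzero constants. If the common zeros of the $a_i$ form a tuple in $U$, the column degrees must therefore sum to at least $N/3-d$. ∎

## 6. Proof of the Main Theorem and of Theorem 3(3)

Theorem 1 gives
$$\mu(a)\le(2d-1)+2(6d^2-d-7)=12d^2-15 .$$

For the lower bounds, let $1\le N\le d(d+1)/2$. The space of ternary forms of degree $d-1$ has dimension $d(d+1)/2$. So a general set $Z$ of $N$ distinct $k$-points of $\mathbb A^2$ imposes independent conditions on these forms. We may also assume that the points form a tuple in the set $U$ of Theorem 2.

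We have $H^1(\mathcal I_Z(d-1))=0$ and $H^2(\mathcal I_Z(d-2))=0$ on $\mathbb P^2$. By Castelnuovo–Mumford regularity, $\mathcal I_Z(d)$ is globally generated. Four general sections $b_1,\dots,b_4$ then generate $\mathcal I_Z$ at the points of $Z$, and they have no other common zero in $\mathbb P^2$.

Their dehomogenizations form a parametrization $a$ of degree exactly $d$ with base scheme $Z$. Its image is a surface, because on the blow-up of $Z$ the linear system has no base points and has self-intersection $d^2-N>0$. By Theorem 2,
$$\mu(a)\ge N/3-d .$$
Taking $N=d(d+1)/2$ gives $\mu(a)\ge d(d-5)/6$. This proves the Main Theorem.

For Theorem 3(3), take $N=\delta$ and use also $\mu(a)\ge d$. Then
$$\mu(a)\ \ge\ \tfrac47\,d+\tfrac37\left(\tfrac\delta3-d\right)=\tfrac{d+\delta}7 .$$
If $\delta=0$, any parametrization without base points will do, since $\mu(a)\ge d$. ∎
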